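\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\Tet}{Tet}
\DeclareMathOperator{\Tor}{Tor}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}
\title{Turaev-Viro invariants, orientation covers and volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We express the Turaev-Viro invariants of a link complement in any closed $3$-manifold, orientable or not, as a sum of Reshetikhin-Turaev invariants of the lifted link in the orientation cover. We then show that every closed non-orientable $3$-manifold contains a hyperbolic link whose complement satisfies the Chen-Yang volume conjecture. The link can be chosen so that all sufficiently long integral Dehn fillings satisfy the conjecture too. This gives closed non-orientable examples, as well as examples with any number of Klein bottle cusps. We also reduce the conjecture for compact non-orientable hyperbolic manifolds to the closed orientable case, and extend the upper bound by simplicial volume to non-orientable manifolds.
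\end{abstract}

\section{Introduction}

The state sum of Turaev and Viro \cite{TV} does not use an orientation, and neither does hyperbolic volume. Accordingly, Chen and Yang \cite{CY} included non-orientable manifolds in their volume conjecture and in their numerical experiments. Throughout this paper $r\geqslant 3$ is odd, and $TV_r(M)$ is the Turaev-Viro invariant at $q=e^{2\pi i/r}$.

\begin{conjecture}[\cite{CY}]\label{conj}
Let $M$ be a hyperbolic $3$-manifold of finite volume that is closed, is cusped, or has totally geodesic boundary. Then
$$\lim_{r\to\infty}\frac{2\pi}{r}\log|TV_r(M)|=\vol(M).$$
\end{conjecture}

The first cases were the complements of the figure-eight knot and of the Borromean rings, proved by Detcherry, Kalfagianni and Yang \cite{DKY}. Later cases include integral surgeries on the figure-eight knot \cite{Oh}, fundamental shadow link complements \cite{BDKY}, their long integral Dehn fillings \cite{Sh,MWYY}, and manifolds with geodesic boundary and a one-edge triangulation \cite{MWY}. Most of these proofs pass through the Reshetikhin-Turaev invariants, which need an orientation. For non-orientable manifolds, the closest earlier result we know is in the preprint \cite{NO}, which treats two examples.

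The present paper brings the results of \cite{BDKY,Sh} to the non-orientable setting. This falls well short of Conjecture \ref{conj} itself. In particular, we prove no new case for an orientable hyperbolic manifold. Our arguments are topological, and the analytic estimates they use are quoted from \cite{BDKY,DK,Sh}.

\subsection{Relationship between invariants}

For a compact $3$-manifold $M$, let $\widetilde M\to M$ be the orientation double cover and let $\tau$ be its deck transformation. Put
$$W(M)=\big(\widetilde M\times[-1,1]\big)\big/(x,t)\sim(\tau x,-t),\qquad \widehat M=\partial W(M).$$
Then $W(M)$ is an oriented $4$-manifold, and $\widehat M$ is a closed oriented $3$-manifold. If $M$ is orientable, then $\widehat M$ is its double. If $M$ is closed, then $\widehat M=\widetilde M$.

Let $TV'_r$ and $Z_r$ be the $SO(3)$ Turaev-Viro and Reshetikhin-Turaev invariants, and set
$$\eta=\frac{2\sin(2\pi/r)}{\sqrt r},\qquad I_r=\{0,2,\dots,r-3\}.$$
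The invariants $TV_r(M)$ and $TV'_r(M)$ differ by a positive factor that does not depend on $r$.

\begin{theorem}\label{double}
For every compact connected $3$-manifold $M$,
$$TV'_r(M)=\eta^{-\chi(M)}Z_r(\widehat M).$$
\end{theorem}

For orientable $M$ this goes back to Turaev, Walker, Roberts \cite{Ro} and Benedetti-Petronio \cite{BP}, and the $SO(3)$ version is in \cite{DKY}. The general statement can be extracted from Turaev's shadow theory \cite{Tu}, and related formulas occur in the physics literature \cite{BBCJW}. We give a proof so as to have the exact constant.

Now let $L$ be a link in a closed $3$-manifold $X$. A tubular neighborhood of a component is the mapping torus of either the identity of $D^2$ or the reflection $(x,y)\mapsto(x,-y)$. In both cases a short interval of the $x$-axis sweeps out an annulus along the component. We call a choice of such annuli a \emph{framing} of $L$. It lifts to a framing of the preimage $\widetilde L\subset\widetilde X$. A coloring $\mathbf a$ of $L$ likewise lifts to a coloring $\widetilde{\mathbf a}$ of $\widetilde L$.

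\begin{theorem}\label{sum}
Let $L$ be a framed link with $n\geqslant 1$ components in a closed connected $3$-manifold $X$. Then
$$TV'_r(X\setminus L)=\sum_{\mathbf a\in I_r^n}Z_r(\widetilde X,\widetilde L,\widetilde{\mathbf a}).$$
\end{theorem}

For $X=S^3$, the link $\widetilde L$ consists of $L$ and its mirror image, in two separate spheres. We then recover the sum of squares of colored Jones polynomials in \cite[Theorem 1.1(2)]{DKY}.

\subsection{Asymptotics for non-orientable manifolds}

\begin{corollary}\label{reduction}
Let $M$ be a compact non-orientable hyperbolic $3$-manifold with empty or totally geodesic boundary. Then $\widehat M$ is a closed orientable hyperbolic manifold, and Conjecture \ref{conj} holds for $M$ if and only if it holds for $\widehat M$.
\end{corollary}

A \emph{block} is the double of a regular ideal octahedron along four faces, no two of which share an edge. Its boundary consists of four totally geodesic thrice-punctured spheres. A \emph{block manifold} is a connected manifold obtained from $c$ blocks by gluing these spheres in pairs by arbitrary isometries. It is a complete hyperbolic manifold of volume $2cv_8$, where $v_8$ is the volume of the octahedron. Its cusps are tori and Klein bottles. The loops around the punctures determine a \emph{meridian} on each cusp. The orientable block manifolds are the fundamental shadow link complements of Costantino and Thurston \cite{CT}.

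\begin{theorem}\label{main}
\begin{enumerate}[(1)]
\item Conjecture \ref{conj} holds for every block manifold.
\item Let $L_0$ be a link, possibly empty, in a closed connected non-orientable $3$-manifold $X$. One can add orientation-preserving components to $L_0$ to obtain a link whose complement is a block manifold.
\item Let $N$ be a non-orientable block manifold whose cusps are all tori, with meridians $\mu_i$ and longitudes $\lambda_i$. If all the integers $|p_i|$ are sufficiently large, then the filling $M$ of $N$ along the slopes $p_i\mu_i+\lambda_i$ is hyperbolic, and
$$|TV'_r(M)|=\frac{e^{\frac{r}{2\pi}\vol(M)}}{\sqrt{|\Tor(\widetilde M)|}}\Big(1+O\Big(\frac1r\Big)\Big).$$
Here $\Tor$ is the adjoint twisted Reidemeister torsion. In particular, Conjecture \ref{conj} holds for the closed non-orientable manifold $M$.
\end{enumerate}
\end{theorem}

Taking $L_0$ empty in (2) produces a manifold to which (3) applies, and $X$ is one of its Dehn fillings. Taking $L_0$ to consist of $k$ orientation-reversing curves produces an example with exactly $k$ Klein bottle cusps.

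\subsection{Simplicial volume}

Write $\|M\|$ for the simplicial volume, with $\|M\|=\frac12\|\widetilde M\|$ when $M$ is non-orientable. Write $v_3$ for the volume of the regular ideal tetrahedron.

\begin{corollary}\label{simplicial}
\begin{enumerate}[(1)]
\item There is a constant $C$ such that
$$\limsup_{r\to\infty}\frac{2\pi}{r}\log|TV_r(M)|\leqslant C\|M\|$$
for every compact connected $3$-manifold $M$ whose boundary is a possibly empty union of tori and Klein bottles.
\item If $N$ is a non-orientable block manifold, then the closed orientable toroidal manifold $\widehat N$ satisfies
$$\lim_{r\to\infty}\frac{2\pi}{r}\log TV_r(\widehat N)=v_3\|\widehat N\|.$$
\end{enumerate}
\end{corollary}

The orientable case of (1) is due to Detcherry and Kalfagianni \cite{DK}. Part (2) adds examples of arbitrarily large volume to the closed toroidal examples of Kalfagianni, Marasinghe and Wong \cite{KMW}.

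\subsection{Organization}
Section \ref{prelim} collects the results that we quote. Theorems \ref{double} and \ref{sum} are proved in Section \ref{formulas}. Corollary \ref{reduction} and Theorem \ref{main} are proved in Section \ref{applications}, and Corollary \ref{simplicial} in Section \ref{gromov}.

\section{Preliminaries}\label{prelim}

We use the same letter for a cusped manifold and for the compact manifold obtained by truncating its cusps.

\subsection{Reshetikhin-Turaev invariants}

We use the skein theory of \cite{BHMV} with $A=e^{\pi i/r}$, normalized as in \cite[Section 2.1]{DKY}. Thus $Z_r(S^3)=\eta$ and $Z_r(S^2\times S^1)=1$, and $Z_r$ is multiplicative under disjoint union. We write $[n]=\sin(2\pi n/r)/\sin(2\pi/r)$, and $\kappa$ for the unit complex number in the signature correction.

The invariant $Z_r(Y,G)$ is defined for trivalent ribbon graphs $G\subset Y$ colored by $I_r$. Reversing the orientation of $Y$ conjugates it. The ribbon surface need not be orientable: a half twist in an edge of color $a$ multiplies the invariant by the unit complex number
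\begin{equation}\label{half}
\big((-1)^{a/2}A^{a(a+2)/2}\big)^{\pm1}.
\end{equation}
See \cite{Co2,vdV}. A triple $(a,b,c)$ in $I_r$ is \emph{admissible} if it satisfies the triangle inequalities and $a+b+c\leqslant 2r-4$. The Kauffman brackets of the planar theta graph and of the planar tetrahedral graph are denoted by $\theta$ and $\Tet$. They are real, and $\theta\neq0$ for admissible triples.

We need four standard properties \cite{BHMV,Tu}.

\begin{enumerate}[(P1)]
\item \emph{Surgery.} Let $Y$ be the boundary of a connected oriented $4$-dimensional $1$-handlebody. Let $W$ be obtained by attaching $2$-handles along a framed link $K\subset Y$ with $k$ components. Then
$$Z_r(\partial W)=\kappa^{-\sigma(W)}\eta^k\sum_{\mathbf a\in I_r^k}\prod_{i=1}^k[a_i+1]\;Z_r(Y,K,\mathbf a).$$

\item \emph{Cutting along a sphere.} Let $S\subset Y$ be a sphere that crosses $G$ in three intervals, colored $a,b,c$. A \emph{cap} is an abstract ball with boundary $S$, containing a ribbon tripod that ends in these intervals and lies in a properly embedded disk. Let $(Y',G')$ be obtained by cutting along $S$ and gluing a copy of the same cap to each side. Then
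$$Z_r(Y,G)=\frac{Z_r(Y',G')}{\eta\,\theta(a,b,c)}$$
if $(a,b,c)$ is admissible, and $Z_r(Y,G)=0$ otherwise. Any cap may be used, since a half twist in one leg contributes inverse factors \eqref{half} on the two sides.

\item \emph{Cutting along tori.} Let $Y=Y_1\cup_\Sigma Y_2$, where $\Sigma$ is a union of tori. Let $V$ be a union of solid tori with framed cores and with boundary $\Sigma$. Write $V_{\mathbf b}$ for $V$ with its cores colored by $\mathbf b$. Then
$$Z_r(Y)=\kappa^{m}\sum_{\mathbf b}Z_r(Y_1\cup V_{\mathbf b})\,Z_r(-V_{\mathbf b}\cup Y_2).$$
Up to sign, $m$ is the Maslov index of the three kernels of the maps from $H_1(\Sigma;\mathbb R)$ to the homology of $Y_1$, $Y_2$ and $V$.

\item \emph{Traces.} The TQFT space of a sphere with two marked intervals colored $b,b'\in I_r$ is zero if $b\neq b'$. If $b=b'$, it is one-dimensional, spanned by a ball containing an unknotted band of color $b$ that joins the intervals. The invariant of the mapping torus of an orientation-preserving map of the marked sphere is the trace of that map on this space.
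\end{enumerate}

\subsection{Turaev-Viro invariants}

Let $M$ have non-empty boundary. Choose an ideal triangulation, with sets $E,F,T$ of edges, faces and tetrahedra. Then
\begin{equation}\label{tv}
TV'_r(M)=\sum_{\mathbf a}\frac{\prod_{e\in E}[a_e+1]\prod_{\Delta\in T}\Tet_\Delta(\mathbf a)}{\prod_{f\in F}\theta_f(\mathbf a)},
\end{equation}
where $\mathbf a$ runs over the colorings $E\to I_r$ that are admissible on every face. If $M$ is closed and connected, then $TV'_r(M)=\eta^2\,TV'_r(M^\circ)$, where $M^\circ$ is $M$ minus an open ball.

By \cite[Theorem 2.9]{DKY}, we have $TV_r(M)=TV_3(M)\,TV'_r(M)$. The proof in the appendix of \cite{DKY} compares the two state sums term by term and uses no orientation. It also shows that all edge, face and tetrahedron weights at level $3$ equal $1$, so that $TV_3(M)>0$. We may therefore replace $TV_r$ by $TV'_r$ in all statements about growth rates.

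\subsection{Analytic estimates}

For an admissible coloring of a tetrahedral graph, the modulus of the quantum $6j$-symbol is
$$\mathsf S=\frac{|\Tet|}{|\theta_1\theta_2\theta_3\theta_4|^{1/2}},$$
where the $\theta_i$ correspond to the four vertices.

\begin{theorem}[Belletti-Detcherry-Kalfagianni-Yang \cite{BDKY}; see also \cite{Co1}]\label{sixj}
Uniformly over all admissible colorings,
$$\frac{2\pi}{r}\log\mathsf S\leqslant v_8+O\Big(\frac{\log r}{r}\Big).$$
If all six colors equal the even one of the two integers $\frac{r\pm1}{2}$, then $\frac{2\pi}{r}\log\mathsf S\to v_8$.
\end{theorem}

\begin{theorem}[Shen {\cite[Main theorem]{Sh}}; see also \cite{MWYY}]\label{shen}
Fix an orientable block manifold, with meridians $\mu_i$ and longitudes $\lambda_i$. If all the integers $|p_i|$ are sufficiently large, then the filling $Y$ along the slopes $p_i\mu_i+\lambda_i$ is hyperbolic, and
$$|Z_r(Y)|=\frac{e^{\frac r{4\pi}\vol(Y)}}{\sqrt{|\Tor(Y)|}}\Big(1+O\Big(\frac1r\Big)\Big).$$
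The signs of the $p_i$ are arbitrary.
\end{theorem}

\section{Turaev-Viro invariants and the orientation cover}\label{formulas}

\subsection{Proof of Theorem \ref{double}}

We follow the idea of \cite{Ro,BP}, but work in the boundary of a $4$-dimensional handlebody. This avoids having to embed a handlebody of $M$ in $S^3$.

Suppose first that $\partial M\neq\emptyset$. An ideal triangulation has a dual handle decomposition, whose $0$-, $1$- and $2$-handles are indexed by $T$, $F$ and $E$. Hence $\chi(M)=|T|-|F|+|E|$. Let $H$ be the union of the $0$- and $1$-handles, and let $K\subset\partial H$ be the union of the attaching annuli of the $2$-handles.

The bundle $W(M)\to M$ is trivial over each handle. So $W(M)$ is obtained from the oriented $1$-handlebody $W(H)$ by attaching $2$-handles along the framed link $K$, placed in the zero section. The map $(x,t)\mapsto(x,-t)$ reverses the orientation of $W(M)$, so $\sigma(W(M))=0$. By (P1),
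\begin{equation}\label{step}
Z_r(\widehat M)=\eta^{|E|}\sum_{\mathbf a\in I_r^E}\prod_{e\in E}[a_e+1]\;Z_r(\widehat H,K,\mathbf a).
\end{equation}

Let $D_f$ be the cocore disk of the $1$-handle corresponding to a face $f$. The part of $W(H)$ over $D_f$ is a ball $B_f\cong D_f\times[-1,1]$. Its boundary is a sphere in $\widehat H$, which meets $K$ in three intervals of $\partial D_f\times\{0\}$. Their colors are those of the edges of $f$. A tripod in $D_f\times\{0\}$ makes $B_f$ a cap for this sphere.

Cut $\widehat H$ along all these spheres and use these caps. The result is the disjoint union of the boundaries of the $0$-handles $B^3\times[-1,1]$ of $W(H)$. In each of these $3$-spheres, the ribbon graph lies in the $2$-sphere $\partial B^3\times\{0\}$. It is the planar graph dual to the corresponding tetrahedron $\Delta$. Its invariant is $\eta\Tet_\Delta(\mathbf a)$, for either orientation of the $3$-sphere. By (P2),
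$$Z_r(\widehat H,K,\mathbf a)=\eta^{|T|-|F|}\,\frac{\prod_\Delta\Tet_\Delta(\mathbf a)}{\prod_f\theta_f(\mathbf a)}$$
if $\mathbf a$ is admissible, and this invariant is zero otherwise. Substituting into \eqref{step} and comparing with \eqref{tv} gives $Z_r(\widehat M)=\eta^{\chi(M)}TV'_r(M)$.

Now suppose that $M$ is closed, so that $\chi(M)=0$ and $\chi(M^\circ)=1$. The manifold $\widehat{M^\circ}$ is obtained from $\widetilde M$ by deleting two balls and identifying the resulting spheres. This is either the connected sum of the two components of $\widetilde M$, or the connected sum of $\widetilde M$ with $S^2\times S^1$. In both cases $Z_r(\widehat{M^\circ})=\eta^{-1}Z_r(\widetilde M)$. Therefore
$$TV'_r(M)=\eta^2\,TV'_r(M^\circ)=\eta\,Z_r(\widehat{M^\circ})=Z_r(\widetilde M).$$
This completes the proof. \qed

\subsection{Proof of Theorem \ref{sum}}

Let $\nu$ be a closed tubular neighborhood of $L$, and let $N$ be the closure of its complement. Then $\chi(N)=0$, so $TV'_r(N)=Z_r(\widehat N)$ by Theorem \ref{double}.

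Put $\Sigma=\partial\widetilde N$, and let $Q$ be the part of the interval bundle $W(N)$ over $\partial N$. The manifolds $\widetilde N$, $Q$ and $\widetilde\nu$ all have boundary $\Sigma$, and $\widetilde\nu$ is a union of solid tori with cores $\widetilde L$. Up to orientation,
$$\widehat N=\widetilde N\cup Q,\qquad \widetilde X=\widetilde N\cup\widetilde\nu,\qquad \widehat\nu=\widetilde\nu\cup Q.$$

The involution $\tau$ of $\Sigma$ extends over $\widetilde N$ and $\widetilde\nu$ as the deck transformation, and over $Q$ as the flip of the interval fibers. Thus it preserves each of the three kernels in (P3). It also changes the sign of the intersection form of $\Sigma$. The Maslov index is therefore equal to its own negative, and so is zero. By (P3),
\begin{equation}\label{expand}
TV'_r(N)=\sum_{\mathbf b}Z_r(\widetilde X,\widetilde L,\mathbf b)\,Z_r(\widehat\nu,\widetilde L,\mathbf b),
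\end{equation}
where $\mathbf b$ runs over all colorings of $\widetilde L$ by $I_r$.

We compute the second factor one component of $\nu$ at a time. The answer will be real, so the orientation of $\widehat\nu$ plays no role. Let $B=D^2\times[-1,1]$, with coordinates $(x,y,t)$, and consider the band
$$\beta=\{|x|\leqslant\tfrac12,\ y=0\}\subset B.$$
The corresponding component of $\widehat\nu$ is the mapping torus of $R|_{\partial B}$. Here $R$ is the identity if the component of $L$ preserves orientation, and
$$R(x,y,t)=(x,-y,-t)$$
if it reverses orientation. In both cases the framed link $\widetilde L$ is swept out by the two intervals $\beta\cap\{t=\pm1\}$.

In the first case these intervals sweep out two components, with colors $b$ and $b'$. By (P4) the invariant is $1$ if $b=b'$, and $0$ otherwise.

In the second case they sweep out one component, of color $b$. The space in (P4) is spanned by $(B,\beta)$. The rotation $R$ takes $\beta$ to itself and exchanges its ends. It preserves this vector, because the Jones-Wenzl idempotent is symmetric under exchanging top and bottom. So the invariant is $1$.

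Thus the second factor in \eqref{expand} is $1$ when $\mathbf b$ is the lift of a coloring of $L$, and $0$ otherwise. \qed

\section{Applications to Conjecture \ref{conj}}\label{applications}

\subsection{Compact manifolds}

\begin{proof}[Proof of Corollary \ref{reduction}]
Lift the hyperbolic metric to the connected manifold $\widetilde M$. The manifold $\widehat M$ is homeomorphic to the quotient of $\widetilde M$ in which each boundary point $x$ is identified with $\tau x$. The boundary is totally geodesic and $\tau$ is a fixed-point-free isometry. So this quotient is a closed hyperbolic manifold of volume $2\vol(M)$.

Applying Theorem \ref{double} to $\widehat M$ and then to $M$ gives
\begin{equation}\label{square}
TV'_r(\widehat M)=|Z_r(\widehat M)|^2=\eta^{2\chi(M)}\,TV'_r(M)^2.
\end{equation}
Since $\log\eta=O(\log r)$, the corollary follows.
\end{proof}

\subsection{Block manifolds}

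For a trivalent graph $\Gamma\subset S^3$, possibly with circle components, let $O(\Gamma)$ be obtained from $S^3$ by deleting $\Gamma$ and a small open ball around each vertex. Its boundary consists of one thrice-punctured sphere for each vertex. If $\Gamma$ is the planar tetrahedral graph, then $O(\Gamma)$ is a block \cite{CT,vdV}.

Let $N$ be a block manifold with $c$ blocks and $n$ cusps. Put the six deleted arcs back into each block. The gluing maps extend over the punctures, and we obtain a closed manifold $X$ and a link $L$ with $N=X\setminus L$. The manifold $X$ contains $2c$ disjoint spheres, each meeting $L$ in three points. A coloring $\mathbf a\in I_r^n$ of $L$ colors the tetrahedral graph of every block. Let $\mathsf S_s(\mathbf a)$ be the modulus of the $6j$-symbol of the $s$-th block, taken to be zero when that coloring is not admissible.

\begin{proposition}\label{blockformula}
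For every block manifold $N$, orientable or not,
$$TV'_r(N)=\eta^{-2c}\sum_{\mathbf a\in I_r^n}\ \prod_{s=1}^c\mathsf S_s(\mathbf a)^2.$$
\end{proposition}

\begin{proof}
Frame $L$, and choose a cap for each of the $2c$ spheres. Cutting and capping turns $X$ into $c$ copies of $S^3$. The $s$-th copy contains a ribbon graph $G_s$ whose underlying graph is the planar tetrahedral graph. Its ribbon structure differs from the planar one by half twists in the edges. By \eqref{half}, its Kauffman bracket satisfies $|\langle G_s\rangle|=|\Tet_s(\mathbf a)|$ for admissible $\mathbf a$.

The $2c$ spheres lift to $4c$ spheres in $\widetilde X$. Cut along these, using for both lifts of a sphere the cap chosen for that sphere. The result is the orientation cover of the $c$ copies of $S^3$ above. Hence it contains each $G_s$ once with each ambient orientation. For a lifted coloring, the two copies of $G_s$ carry the same colors, so their brackets are complex conjugate.

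By (P2), the invariant $Z_r(\widetilde X,\widetilde L,\widetilde{\mathbf a})$ vanishes unless $\mathbf a$ is admissible. In that case
$$Z_r(\widetilde X,\widetilde L,\widetilde{\mathbf a})=\frac{\prod_{s=1}^c\eta^2|\langle G_s\rangle|^2}{\prod_{j=1}^{2c}\eta^2\theta_j(\mathbf a)^2}=\eta^{-2c}\prod_{s=1}^c\mathsf S_s(\mathbf a)^2.$$
The last equality holds because each sphere gives exactly two vertices of the graphs $G_s$. Now apply Theorem \ref{sum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
We argue as in \cite{BDKY}. The sum in Proposition \ref{blockformula} has at most $r^n$ terms, all non-negative. By Theorem \ref{sixj}, each term is at most $\exp\big(\frac{r}{2\pi}2cv_8+O(\log r)\big)$. The term in which every color is the even one of $\frac{r\pm1}2$ equals $\exp\big(\frac{r}{2\pi}2cv_8+o(r)\big)$. So $\frac{2\pi}{r}\log TV'_r(N)$ converges to $2cv_8=\vol(N)$.
\end{proof}

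\subsection{Links in non-orientable manifolds}

Let $X_0$ be the non-orientable $S^2$-bundle over $S^1$. We need two known facts, and recall why they hold. The first goes back to Lickorish \cite{Li}.

\begin{lemma}\label{surgery}
Every closed connected non-orientable $3$-manifold $X$ is obtained from $X_0$ by surgery on a link of orientation-preserving curves.
\end{lemma}

\begin{proof}
Every closed $3$-manifold bounds, so there is a connected cobordism from $X_0$ to $X$. It has a handle decomposition with only $1$-, $2$- and $3$-handles, attached in this order.

For a non-orientable manifold, the connected sums with $S^2\times S^1$ and with $X_0$ are homeomorphic. Hence the level above the $1$-handles is the connected sum of $X_0$ with copies of $S^2\times S^1$. It is therefore obtained from $X_0$ by surgery on an unlink. In the same way, the level below the $3$-handles is obtained from $X$ by surgery on an unlink.

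These two levels are related by the surgeries given by the $2$-handles. So $X$ and $X_0$ are related by a sequence of surgeries on solid tori. By general position the solid tori can be taken disjoint.
\end{proof}

\begin{lemma}[van der Veen \cite{vdV}]\label{augment}
For every trivalent graph $\Gamma\subset S^3$ there is a link $J\subset S^3\setminus\Gamma$ such that $O(\Gamma\cup J)$ is obtained from finitely many blocks by gluing some of their boundary components in pairs.
\end{lemma}

\begin{proof}
Every knotted trivalent graph is obtained from the planar tetrahedral graph by three moves: replacing a vertex by a triangle, adding a half twist to an edge, and unzipping an edge \cite{Th,vdV}. Each time an edge is unzipped, add a small circle around the two new strands. Let $J$ be the union of these circles.

Consider the effect of each move on $O(\,\cdot\,)$. The first glues on a new block along one thrice-punctured sphere. The second changes nothing. The third, together with the new circle, glues together the thrice-punctured spheres at the two ends of the edge. They become the twice-punctured disk bounded by that circle.
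\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Add to $L_0$ the cores of the surgery solid tori of Lemma \ref{surgery}, after moving $L_0$ off these solid tori. The complement of the enlarged link is a link complement in $X_0$. So we may assume that $X=X_0$. After adding an unknot if necessary, we may also assume that $L_0$ is not empty.

Let $S$ be a fiber of $X_0$. Isotope $L_0$ so that it meets $S$ transversely in $k\geqslant3$ points. Choose an abstract ball $B$ with boundary $S$. In a properly embedded disk in $B$, choose a trivalent tree whose leaves are these $k$ points. The ball $B$ is a regular neighborhood of the subtree spanned by the trivalent vertices. The meridians of the $k-3$ internal edges form a system of curves $P\subset S$, which cuts $S\setminus L_0$ into $k-2$ thrice-punctured spheres.

Cut $X_0$ along $S$ to get $S^2\times[0,1]$, and attach a copy of $B$, with its tree, to each end. This gives a trivalent graph $\Gamma\subset S^3$. Shrinking the two balls toward their subtrees identifies $O(\Gamma)$ with the manifold obtained by cutting $X_0\setminus(L_0\cup P)$ along $S\setminus(L_0\cup P)$. In other words, $X_0\setminus(L_0\cup P)$ is obtained by gluing the boundary components of $O(\Gamma)$ in pairs.

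Take $J$ as in Lemma \ref{augment}, and regard it as a link in $X_0$ disjoint from $S$. Then $X_0\setminus(L_0\cup P\cup J)$ is obtained from blocks by gluing all of their boundary components in pairs. Every homeomorphism between hyperbolic thrice-punctured spheres is isotopic to an isometry, so this is a block manifold. The components of $P$ and $J$ can be pushed into the orientable manifold $X_0\setminus S$, so they preserve orientation.
\end{proof}

\subsection{Closed examples}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Blocks are orientable, so each block of $N$ lifts to two blocks of $\widetilde N$. Thus $\widetilde N$ is an orientable block manifold. Each cusp of $N$ is a torus, and so has two lifts, each mapping to it homeomorphically. Meridians lift to meridians. We take the lifts of the $\lambda_i$ as longitudes.

The orientation cover $\widetilde M$ is the filling of $\widetilde N$ along the lifts of the slopes $p_i\mu_i+\lambda_i$. With respect to positively oriented peripheral bases, these are integral slopes with coefficients $\pm p_i$. So Theorem \ref{shen} applies to $\widetilde M$ once all the $|p_i|$ are large.

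A smooth finite group action on a closed hyperbolic $3$-manifold is conjugate to an isometric action \cite{DL}. Applying this to $\tau$ shows that $M$ is hyperbolic, with $\vol(\widetilde M)=2\vol(M)$. Finally, $TV'_r(M)=Z_r(\widetilde M)$ by Theorem \ref{double}, and the stated formula follows from Theorem \ref{shen}.
\end{proof}

By Thurston's Dehn surgery theorem applied to $\widetilde N$, the volumes of these fillings are less than $\vol(N)$ and converge to it. So each such $N$ gives infinitely many distinct closed non-orientable manifolds that satisfy Conjecture \ref{conj}.

\section{Turaev-Viro invariants and simplicial volume}\label{gromov}

\begin{proof}[Proof of Corollary \ref{simplicial}]
(1) Detcherry and Kalfagianni \cite{DK} prove the inequality, with a universal constant $C$, for orientable manifolds with empty or toroidal boundary. Let $M$ be non-orientable, with $n$ boundary components. It suffices to show that
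\begin{equation}\label{cs}
TV'_r(M)^2\leqslant r^n\,TV'_r(\widetilde M).
\end{equation}
For $n=0$ this follows from \eqref{square}, whose proof uses no geometry.

For $n\geqslant1$, fill the boundary with solid tori and solid Klein bottles, so that $M=X\setminus L$. Theorem \ref{sum}, applied to the link $\widetilde L$ in the orientable manifold $\widetilde X$, gives
$$TV'_r(\widetilde M)=\sum_{\mathbf b}|Z_r(\widetilde X,\widetilde L,\mathbf b)|^2.$$
Applied to $L$, it expresses $TV'_r(M)$ as a sum of at most $r^n$ of the numbers $Z_r(\widetilde X,\widetilde L,\mathbf b)$. The Cauchy-Schwarz inequality now gives \eqref{cs}.

(2) The manifold $\widehat N$ is obtained by attaching interval bundles over tori and Klein bottles to the boundary of the hyperbolic manifold $\widetilde N$. These bundles have incompressible torus boundary and simplicial volume zero. Simplicial volume is additive under gluing along incompressible tori \cite{So}, so
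$$v_3\|\widehat N\|=\vol(\widetilde N)=2\vol(N).$$
Since $\chi(N)=0$, equation \eqref{square} gives $TV'_r(\widehat N)=TV'_r(N)^2$. The result follows from Theorem \ref{main}(1).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBCJW} M. Barkeshli, P. Bonderson, M. Cheng, C.-M. Jian and K. Walker, \emph{Reflection and time reversal symmetry enriched topological phases of matter: path integrals, non-orientable manifolds, and anomalies}, Comm. Math. Phys. 374 (2020).

\bibitem{BDKY} G. Belletti, R. Detcherry, E. Kalfagianni and T. Yang, \emph{Growth of quantum $6j$-symbols and applications to the volume conjecture}, J. Differential Geom. 120 (2022).

\bibitem{BP} R. Benedetti and C. Petronio, \emph{On Roberts' proof of the Turaev-Walker theorem}, J. Knot Theory Ramifications 5 (1996).

\bibitem{BHMV} C. Blanchet, N. Habegger, G. Masbaum and P. Vogel, \emph{Topological quantum field theories derived from the Kauffman bracket}, Topology 34 (1995).

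\bibitem{CY} Q. Chen and T. Yang, \emph{Volume conjectures for the Reshetikhin-Turaev and the Turaev-Viro invariants}, Quantum Topol. 9 (2018).

\bibitem{Co1} F. Costantino, \emph{$6j$-symbols, hyperbolic structures and the volume conjecture}, Geom. Topol. 11 (2007).

\bibitem{Co2} F. Costantino, \emph{Integrality of Kauffman brackets of trivalent graphs}, Quantum Topol. 5 (2014).

\bibitem{CT} F. Costantino and D. Thurston, \emph{3-manifolds efficiently bound 4-manifolds}, J. Topol. 1 (2008).

\bibitem{DK} R. Detcherry and E. Kalfagianni, \emph{Gromov norm and Turaev-Viro invariants of 3-manifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020).

\bibitem{DKY} R. Detcherry, E. Kalfagianni and T. Yang, \emph{Turaev-Viro invariants, colored Jones polynomials and volume}, Quantum Topol. 9 (2018).

\bibitem{DL} J. Dinkelbach and B. Leeb, \emph{Equivariant Ricci flow with surgery and applications to finite group actions on geometric 3-manifolds}, Geom. Topol. 13 (2009).

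\bibitem{KMW} E. Kalfagianni, S. Marasinghe and K. H. Wong, \emph{Asymptotics of Turaev-Viro invariants and $\mathrm{PSL}_2(\mathbb C)$-representation volumes}, arXiv:2612.03121.

\bibitem{Li} W. B. R. Lickorish, \emph{Homeomorphisms of non-orientable two-manifolds}, Proc. Cambridge Philos. Soc. 59 (1963).

\bibitem{MWYY} Y. Meng, B. Wu, T. Yang and Y. Yang, \emph{On the volume conjectures for Dehn-filled 3-manifolds along fundamental shadow link complements with big volume}, arXiv:2611.08517.

\bibitem{MWY} Y. Meng, B. Wu and Y. Yang, \emph{On the Chen-Yang volume conjecture for one-edge 3-manifolds with geodesic boundary}, arXiv:2611.39989.

\bibitem{Oh} T. Ohtsuki, \emph{On the asymptotic expansion of the quantum $SU(2)$ invariant at $q=\exp(4\pi\sqrt{-1}/N)$ for closed hyperbolic 3-manifolds obtained by integral surgery along the figure-eight knot}, Algebr. Geom. Topol. 18 (2018).

\bibitem{Ro} J. Roberts, \emph{Skein theory and Turaev-Viro invariants}, Topology 34 (1995).

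\bibitem{Sh} C. Shen, \emph{The Chen-Yang volume conjecture for long integral fillings of fundamental shadow links}, arXiv:2609.11839.

\bibitem{So} T. Soma, \emph{The Gromov invariant of links}, Invent. Math. 64 (1981).

\bibitem{Th} D. Thurston, \emph{The algebra of knotted trivalent graphs and Turaev's shadow world}, Geom. Topol. Monogr. 4 (2002).

\bibitem{Tu} V. Turaev, \emph{Quantum invariants of knots and 3-manifolds}, de Gruyter, 1994.

\bibitem{TV} V. Turaev and O. Viro, \emph{State sum invariants of 3-manifolds and quantum $6j$-symbols}, Topology 31 (1992).

\bibitem{vdV} R. van der Veen, \emph{The volume conjecture for augmented knotted trivalent graphs}, Algebr. Geom. Topol. 9 (2009).

\bibitem{NO} \emph{Volume conjecture for the Turaev-Viro invariants of certain nonorientable 3-manifolds}, arXiv:2612.41433.

\end{thebibliography}
\end{document}
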